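# Reconstructing Phylogenetic Networks from Displayed Subnetworks of Bounded Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phylogenetic network can be assembled from smaller building blocks only if these blocks determine it. A reticulation is visible if it lies on all paths from the root to some leaf. We show that every rooted binary network with $\iota$ invisible reticulations is determined, among all rooted binary networks, by the networks with $O(\iota+1)$ nodes that it displays, whatever its level and its number of leaves. In particular, blocks of constant size determine every reticulation-visible network. Within the class of tree-child networks, blocks with five leaves and a single reticulation suffice. For fixed $\iota$, we reconstruct the network in polynomial time. The linear dependence on $\iota$ is optimal: for every $\varepsilon>0$, there are non-isomorphic networks with $k$ reticulations that display the same networks with at most $(1-\varepsilon)k$ reticulations.

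## 1 Introduction

The evolutionary history of a set of species $X$ is traditionally drawn as a rooted tree with leaf set $X$. When lineages have merged, through hybridization, recombination or gene transfer, the tree is replaced by a *phylogenetic network*. This is a directed acyclic graph in which such events appear as nodes with two parents, called *reticulations*.

One way to infer a network is to infer building blocks and then assemble them. This can succeed only if the blocks *encode* the network, meaning that no other network has the same blocks. A rooted binary tree is encoded by its three-leaf subtrees [15], so blocks of constant size suffice however large the tree is. For networks in general, neither the displayed trees [14] nor the networks induced on proper subsets of the leaves [7] suffice.

Murakami et al. [11] took displayed networks as blocks. They proved that tree-child networks of level $k\ge2$ are encoded by the subnetworks obtained by deleting one reticulation edge from each level-$k$ biconnected component. These blocks are almost as complicated as the network itself, and the authors note that obtaining them from data is an obstacle to applications. They also ask which other networks can be reconstructed from their subnetworks.

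In this paper, we bound the size of the blocks needed for an arbitrary binary network. The bound depends only on the number $\iota$ of *invisible* reticulations, those that can be avoided on the way from the root to any given leaf. Every network is encoded, among all networks, by the networks with $O(\iota+1)$ nodes that it displays (Theorem 2). Hence blocks of constant size encode all *reticulation-visible* networks, which are those with $\iota=0$ and include the tree-child and the galled networks. For fixed $\iota$ there are polynomially many blocks, and the network can be recovered from them in polynomial time (Theorem 5).

For tree-child networks, we reduce the level $k-1$ of the blocks in [11] to a single reticulation, which is best possible, and we need only five leaves (Theorem 3). For unrestricted networks, in contrast, no fixed fraction less than one of the reticulations is enough (Theorem 4).

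Earlier positive results take two forms. The first uses displayed trees. These encode regular networks [17], and Linz and Semple [10] showed that trees on at most four leaves encode normal networks (see also [4]). Trees do not encode tree-child networks [11]. The second uses *subnets*, the networks induced on small sets of leaves. Three-leaf subnets encode tree-child and level-2 networks [9] and orchard networks [16]. Four-leaf subnets encode level-3 networks [12], and semi-directed level-3 networks are treated in [6]. A subnet of a network of unbounded level can contain arbitrarily many reticulations, whereas our blocks are bounded in both respects. To our knowledge, no encoding by boundedly many leaves or boundedly many reticulations was known for reticulation-visible networks.

We use tree components, and adapt the distinction between inner and cross reticulations, from Gunawan et al. [5]. Invisible reticulations were used as an algorithmic parameter in [8]. Our lower bound develops the parity construction of Huber et al. [7], and its statement is analogous to a theorem of Nýdl [13] for graphs.

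The next section gives the definitions. Section 3 constructs small subgraphs that can be embedded in a network in essentially one way. Section 4 uses them to reinsert a deleted leaf. Section 5 contains the encoding theorems and the lower bound, and Section 6 the algorithm. We close with open questions.

## 2 Preliminaries and Definitions

**Definition 1.** A *network* on a non-empty finite set $X$ is a directed acyclic graph without parallel edges whose nodes are

1. one *root*, of indegree 0 and outdegree 1;
2. *leaves*, of indegree 1 and outdegree 0, labelled bijectively by $X$;
3. *tree nodes*, of indegree 1 and outdegree 2;
4. *reticulations*, of indegree 2 and outdegree 1.

If parallel edges are allowed, we speak of a *multinetwork*.

Isomorphisms preserve leaf labels. We write $r(N)$ for the number of reticulations of $N$ and call $|N|=|X|+r(N)$ its *size*. Counting degrees shows that $N$ has $2|N|$ nodes and fewer than $3|N|$ edges. The *level* of $N$ is the largest number of reticulations in a biconnected component. All constants hidden by $O(\cdot)$ are absolute.

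Paths are directed. A node $u$ is *above* $v$, and $v$ is *below* $u$, if there is a path from $u$ to $v$, possibly of length zero. We say that $u$ *dominates* $v$ if every path from the root to $v$ contains $u$. The dominators of a node are linearly ordered by domination. Concatenating paths gives the following.

**Observation 1.** If $u$ dominates $v$ and $w$ is above $v$, then $w$ is above $u$ or is dominated by $u$.

A reticulation is *visible* if it dominates a leaf, and *invisible* otherwise. A *tree path* is a path in which no node after the first is a reticulation. Its first node dominates its last. A network is *tree-child* if every node has a tree path to a leaf.

**Definition 2.** A *piece* of a multinetwork $N$ is a non-empty union $H$ of paths from the root to leaves. Its *branch nodes* are the root, its leaves and its nodes of degree 3. Its *reticulations* are its nodes of indegree 2. Suppressing the nodes of degree 2 gives a multinetwork $[H]$ on a subset of $X$, and we say that $N$ *displays* $[H]$. We put $|H|=|[H]|$. The paths of $H$ corresponding to the edges of $[H]$ are its *segments*. A *bubble* is a pair of segments with the same endpoints.

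Let $\mathcal D_s(N)$ be the set of networks of size at most $s$ displayed by $N$, up to isomorphism. Its members have no parallel edges, so they come from bubble-free pieces.

An *embedding* $\varphi$ of a piece $H$ in a multinetwork $N'$ is an isomorphism from $[H]$ to $[H']$, for some piece $H'=\varphi(H)$ of $N'$. It maps branch nodes to branch nodes and segments to segments. Among branch nodes, it preserves the relations "above" and "dominates", taken within $H$ and $\varphi(H)$.

Suppose that an edge outside $H$ is incident with a node of $H$. Continue this edge to a path, moving away from $H$, until it meets $H$ again or reaches a leaf. We call this path an *ear*. Adding it gives a piece of size $|H|+1$. Every piece other than $N$ has an ear.

**Lemma 1.** Let $H$ be a piece of a network $N$. There are a bubble-free piece $H'$ of $N$ with $|H'|\le3|H|$ and an embedding of $H$ with image in $H'$ that fixes every branch node and every one-edge segment.

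*Proof.* There are at most $|H|$ bubbles. We show how to reduce their number by adding at most two ears and rerouting a segment that has an interior node.

Since $N$ has no parallel edges, one segment $P$ of a given bubble has an interior node. Add an ear there. This destroys the bubble, and it creates a new one only if both endpoints of the ear lie in the interior of $P$.

In that case, add an ear at an interior node of the new bubble. If this creates yet another bubble, on one side of the previous one, delete the other side of the previous one. We then again have $H$, with $P$ rerouted, plus a single ear forming a bubble on $P$. This bubble starts strictly lower than before, so repeating the step ends with an ear that creates no bubble. ∎

**Corollary 1.** If $N$ and $N'$ are networks with $\mathcal D_{3s}(N)=\mathcal D_{3s}(N')$, then every piece of size at most $s$ of either network has an embedding in the other.

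Now let $M$ be a multinetwork on $X$, with $|X|\ge2$, and let $x\in X$. A node is *private* to $x$ if $x$ is the only leaf below it. The other nodes induce a piece $M^\circ$. An *exit* is an edge from $M^\circ$ to a private node. Summing degrees over the private nodes shows that if $\pi$ reticulations are private, then there are at most $\pi+1$ exits.

The network $M-x$ is obtained from $[M^\circ]$ by *cleaning up*: while there are two parallel edges, delete one and suppress both endpoints. Each edge $e=(u,v)$ of $M-x$ replaces a subgraph $M_e$ of $M^\circ$, called its *strand*. The strand is a union of paths from $u$ to $v$, all with the same first edge and the same last edge. The strands partition the edges of $M^\circ$ and share only nodes of $M-x$. Every exit starts at an interior node of a strand.

**Lemma 2.** Every bubble-free piece of $M$ that avoids $x$ arises from a piece of $M-x$ by replacing each edge with a path through its strand. Hence a network not containing $x$ is displayed by $M$ if and only if it is displayed by $M-x$.

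*Proof.* A bubble-free piece uses at most one of two parallel edges, so neither of their endpoints is a branch node. Apply this at each step of the cleaning up. ∎

## 3 Rigid Pieces

A small piece can usually be embedded in many ways. Its reticulations may slide up or down to other reticulations, or be permuted by a partial symmetry. In this section we rule out both. Throughout, $K$ is a network, $I$ is its set of invisible reticulations, and $|I|\le\iota$.

### 3.1 Terminals and lines

An *outlet* is an edge entering a reticulation or a leaf. Walk upwards from the tail of an outlet $e$ until a reticulation or the root is reached, stopping at once if the tail is such a node. The node reached is the *top* $\tau(e)$. The outlets with top $c$ are the pendant edges of a rooted binary tree $T_c$, the *tree component* of $c$.

The *terminals* are the root, the leaves and the visible reticulations. A *direct path* joins two distinct terminals and has no terminal in its interior. If there is a direct path from $c$ to $y$, then $c$ is a *predecessor* of $y$. The union of the direct paths ending at $y$ is the *zone* of $y$.

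Each predecessor of $y$ is the top of an outlet entering $y$ or a member of $I$. Hence any $p$ terminals have at most $2p+2\iota$ predecessors in total. A leaf has one predecessor, and its zone contains no member of $I$. A visible reticulation is *inner* if it has one predecessor, and *cross* otherwise.

**Definition 3.** A *line* is a sequence of terminals $c_0,\dots,c_m$ such that $c_m$ is a leaf and $c_{j-1}$ is the only predecessor of $c_j$ for $1\le j\le m$.

**Lemma 3.**

(a) If $c_0,\dots,c_m$ is a line, then the sequence of terminals on any path from the root to $c_m$ ends with $c_0,\dots,c_m$. In particular, each member dominates the later ones.

(b) Every terminal is the first member of a line.

(c) If $c$ is a predecessor of a cross reticulation $h$, then no line starting at $c$ ends below $h$.

(d) If $c$ is the predecessor of an inner reticulation $y$, then $c$ is the top of an outlet that does not enter $y$.

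*Proof.* Part (a) follows by walking up the path.

For (b), let $c$ be a terminal other than a leaf, and choose a highest terminal $y\ne c$ dominated by $c$. A predecessor of $y$ cannot be strictly above $c$, since its direct path to $y$ would contain $c$. By Observation 1 it is dominated by $c$, and so it equals $c$. Continue from $y$.

For (c), if the line ended below $h$, then (a) would put $h$ on it, after $c$. But then $h$ would have only one predecessor.

For (d), suppose that all outlets with top $c$ enter $y$. If there are two, they are parallel. If there is one, it is $(c,y)$, and the other parent of $y$ is not below $c$, although $c$ dominates $y$. ∎

For each terminal $y$, fix a line starting at $y$, and let $\ell(y)$ be its leaf. Extend this line upwards through unique predecessors until it reaches the root or a cross reticulation. Call this node $h(y)$, and call the extended line the *line through $y$*.

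Fix also one incoming edge of each visible reticulation. Given a non-empty set $Y$ of terminals, delete the fixed edge of every visible reticulation outside $Y$. Let $S(Y)$ be the union of the remaining paths from the root to the leaves $\ell(y)$, $y\in Y$. This piece contains every member of $Y$ together with its zone. Its reticulations are the reticulations in $Y$ and the members of $I$ that it contains. Thus $|S(Y)|\le2|Y|+\iota$.

### 3.2 Fixing the reticulations

**Lemma 4.** Suppose that $Y$ contains $y$ and the predecessors of $h(y)$. Let $v$ be a reticulation of $S(Y)$ that, within $S(Y)$, is above $\ell(y)$ but is not above $\ell(c)$ for any predecessor $c$ of $h(y)$. Then every embedding $\varphi$ of $S(Y)$ in $K$ maps $v$ to a member of $I$ or to a member of the line through $y$.

*Proof.* Take a path in the image from the root through $\varphi(v)$ to $\ell(y)$. If $h(y)$ is the root, apply Lemma 3(a). Otherwise, the last terminal before $h(y)$ on this path is a predecessor $c$ of $h(y)$. The image contains $\ell(c)$, and hence a path from $c$ to $\ell(c)$. So $\varphi(v)$ comes strictly after $c$, and Lemma 3(a) applies again. ∎

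**Lemma 5.** There is a set $Y_I$ of $O(\iota)$ terminals whose zones cover $I$, such that for all $Y\supseteq Y_I$, every embedding of $S(Y)$ in $K$ permutes $I$.

*Proof.* Let $i\in I$. If $i$ lies in the zone of an inner reticulation, let $y$ be such a reticulation. Otherwise, let $y$ be a highest terminal below $i$. Then $i$ lies in the zone of $y$, so $y$ is a cross reticulation. In both cases, no predecessor of $y$ is below $i$. Put $y$ and the predecessors of $h(y)$ into $Y_I$. Doing this for all $i$ uses at most $5\iota$ terminals.

We claim that $\ell(c)$ is not below $i$ for any predecessor $c$ of $h(y)$. In the first case, $i$ is below $h(y)$, and Lemma 3(c) applies. In the second case, $h(y)=y$, so $c$ is not below $i$. If $\ell(c)$ were below $i$, then by Observation 1, $i$ would lie on a path from $c$ to $\ell(c)$. By Lemma 3(a), it would then lie in the zone of an inner reticulation, a contradiction.

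Next, $i$ does not dominate $\ell(y)$ in $S(Y)$. Indeed, $i$ is invisible, so some direct path into $y$ avoids it. This path lies in $S(Y)$ and starts at a node that is not below $i$. It therefore extends to a path of $S(Y)$ from the root to $\ell(y)$ that avoids $i$.

Consequently, for any embedding $\varphi$, the node $\varphi(i)$ does not dominate $\ell(y)$ in the image. So it is not on the line through $y$, and Lemma 4 gives $\varphi(i)\in I$. As $\varphi$ is injective, it permutes $I$. ∎

In particular, when $Y\supseteq Y_I$, every embedding maps the visible reticulations in $Y$ to visible reticulations.

**Lemma 6.** If $Y\supseteq Y_I$ contains a cross reticulation $h$ and its predecessors, then every embedding $\varphi$ of $S=S(Y)$ in $K$ fixes $h$.

*Proof.* By Lemmas 3(c), 4 and 5, $\varphi(h)$ is on the line through $h$, so $h$ dominates it. Suppose that $\varphi(h)\ne h$.

Let $t$ be the lowest node other than $h$ that dominates $h$ in $S$. It has outdegree 2 in $S$, and $\varphi(t)$ is the lowest node other than $\varphi(h)$ that dominates $\varphi(h)$ in $\varphi(S)$. Hence $\varphi(t)$ is below $h$. Thus every leaf below $t$ in $S$ is below $h$ in $K$. By Lemma 3(c), $t$ is not above any predecessor of $h$ in $S$.

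All direct paths into $h$ lie in $S$, so $t$ is an interior node of each of them. Therefore $t$ dominates $h$ in $K$. So does the top of the tree component containing $t$, which is consequently a terminal. This terminal is the only predecessor of $h$, a contradiction. ∎

An inner reticulation could still slide along its line. We prevent this by counting the outlets that hang from the line.

**Lemma 7.** For every non-empty set $U$ of terminals, there is a set $Y\supseteq U\cup Y_I$ of $O(\iota+|U|)$ terminals such that every embedding of $S(Y)$ in $K$ permutes $I$ and fixes every member of $U$.

*Proof.* Start with $U\cup Y_I$ and add the predecessors of the members of $U$. By Lemmas 5 and 6, only the inner reticulations of $U$ remain to be fixed.

For each inner reticulation $\rho\in U$, write the line through $\rho$ as $c_0,\dots,c_m$, with $\rho=c_j$. By Lemma 3(d), choose an outlet $f_{j-1}$ with top $c_{j-1}$ that does not enter $c_j$. If $j+1<m$, choose also an outlet $f_j$ with top $c_j$ that does not enter $c_{j+1}$. Add to $Y$ the node $c_0$, the terminals entered by these outlets, and the predecessors of all these terminals.

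Let $F$ consist of $I$ and the cross reticulations entered by the chosen outlets, over all $\rho$. Let $E$ be the set of outlets entering $F$. Finally, add to $Y$ all terminals that are tops of members of $E$. Then $|Y|=O(\iota+|U|)$.

Let $\varphi$ be an embedding of $S=S(Y)$. By Lemmas 5 and 6, it permutes $F$. It therefore permutes $E$, where we identify an outlet with the segment that ends in it. For $e\in E$, the node $\tau(e)$ is the root or a reticulation of $S$. This gives the following.

(∗) Walking up from $\varphi(e)$ in $\varphi(S)$, the first node that is the root or a reticulation of $\varphi(S)$ is $\varphi(\tau(e))$. The walk reaches $\tau(\varphi(e))$ no later than this node.

If $\tau(\varphi(e))\in I$, the walk stops there, and so $\tau(e)\in I$. Thus $\varphi^{-1}$ maps the members of $E$ with invisible top to members with invisible top. By finiteness, $\varphi$ permutes them.

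Now fix $\rho$. We have $\varphi(c_0)=c_0$. By Lemmas 3(c), 4 and 5, $\varphi(\rho)=c_{j'}$ for some $j'<m$. Put
$$E_l=\{e\in E:\tau(e)\in\{c_l,\dots,c_{m-1}\}\}.$$

*Claim.* If $p\in\{0,j\}$ and $\varphi(c_p)=c_q$ with $q\le l$, then $\varphi^{-1}(E_l)\subseteq E_p$.

Let $\varphi(e)\in E_l$. The node $c_q$ dominates $\tau(\varphi(e))$ and is the root or a reticulation of $\varphi(S)$, so the walk in (∗) does not go beyond it. Hence $\varphi(\tau(e))$ lies on a path from $c_q$ to $c_m$ in $\varphi(S)$. So $\tau(e)$ lies on a path from $c_p$ to $c_m$. It is not invisible, and Lemma 3(a) gives $e\in E_p$. This proves the claim.

For each chosen outlet $f_l$, one of the following holds.

1. It enters a terminal $w$ whose only predecessor is $c_l$. Then $\ell(w)$ is a leaf of $S$ that is dominated by $c_l$. It is not below $c_{l+1}$, by Lemma 3(a) applied to the line $c_l,w,\dots,\ell(w)$.
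2. It belongs to $E$. Then $E_{l+1}\subsetneq E_l$.

Suppose that $j'<j$, and consider $f_{j-1}$. In case 1, $\ell(w)$ is below $\varphi(\rho)$ in $\varphi(S)$ but is not below $\rho$ in $S$, which is impossible. In case 2, the claim gives $\varphi^{-1}(E_{j-1})\subseteq E_j\subsetneq E_{j-1}$, which is also impossible.

Suppose that $j'>j$, and consider $f_j$. In case 1, $\ell(w)$ is below $\rho$ in $S$ but is not below $\varphi(\rho)$, a contradiction. In case 2, the claim with $p=q=l=0$ shows that $\varphi(E_0)=E_0$. For $e\in E_j$, the node $\tau(e)$ is below $\rho$ in $S$, so by (∗), $\tau(\varphi(e))$ is below $c_{j'}$. As $\varphi(e)\in E_0$, we get $\varphi(e)\in E_{j+1}$. Thus $\varphi(E_j)\subseteq E_{j+1}\subsetneq E_j$, a contradiction.

Hence $j'=j$. ∎

### 3.3 Symmetries

For $Y\supseteq Y_I$, let $E(Y)$ be the set of outlets entering $Y\cup I$. For three outlets with the same top $c$, write $ee'|e''$ if the paths of $T_c$ to $e$ and $e'$ separate strictly later than those to $e$ and $e''$.

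A *symmetry of $Y$* consists of a permutation of $E(Y)$ and a permutation of $I$ which, together with the identity on the terminals, preserve heads of outlets, tops of outlets and the relation $ee'|e''$. The symmetries form a group $G(Y)$. If $Y\subseteq Y'$, restriction is a homomorphism from $G(Y')$ to $G(Y)$. A rooted binary tree is determined by its triples, so a symmetry of the set of all terminals defines an automorphism of $K$.

We have $|G(Y)|\le2^{|Y|+\iota}$. To see this, treat the reticulations in $Y\cup I$ from the bottom up. A visible one is fixed. An invisible one is the top of an outlet in $E(Y)$, so its image is determined by earlier choices. In either case there are at most two choices for the images of its incoming edges.

**Lemma 8.** For every $Y_0\supseteq Y_I$, there is a set $Y_1\supseteq Y_0$ of at most $4|Y_0|+3\iota$ terminals such that every symmetry of $Y_1$ agrees on $E(Y_0)\cup I$ with an automorphism of $K$ that fixes all terminals.

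*Proof.* We first show that obstructions to extending a symmetry are small.

*Claim.* If $g\in G(Y_0)$ extends to a symmetry of $Y_0\cup A$ for every set $A$ of at most three terminals, then it extends to a symmetry of the set of all terminals.

Call a terminal $y\notin Y_0$ *free* if $g$ has two extensions to $Y_0\cup\{y\}$. Then $y$ has two incoming edges $e,e'$, and their transposition is a symmetry of $Y_0\cup\{y\}$. So they have the same top $c$. Moreover, the smallest pendant subtree $Q_y$ of $T_c$ containing them has no outlet $f\in E(Y_0)$, since $ef|e'$ or $e'f|e$ would not be preserved.

Define $\hat g$ by extending $g$ as the identity on the outlets entering free terminals, and by the unique extension on the remaining outlets. Let $|A|\le3$, and let $g'$ extend $g$ to $Y_0\cup A$. For a free $y\in A$, the map $g'$ preserves the pair of outlets entering $y$. It therefore permutes the outlets of $E(Y_0\cup A)$ in $Q_y$. Acting as $g'$ on these outlets and as the identity elsewhere is again a symmetry, because $Q_y$ is a pendant subtree.

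The subtrees $Q_y$ are nested or disjoint. Compose $g'$ with the inverses of these symmetries, for the maximal $Q_y$ with $y\in A$ free. The result extends $g$ and is the identity at every free member of $A$. By uniqueness at the other members, it is the restriction of $\hat g$. Each condition defining a symmetry involves at most three outlets, so $\hat g$ is a symmetry. This proves the claim.

For $Y\supseteq Y_0$, let $\Gamma(Y)$ be the image of $G(Y)$ in $G(Y_0)$. Start with $Y=Y_0$. If some $g\in\Gamma(Y)$ does not extend to all terminals, the claim gives a set $A$ of at most three terminals with $g\notin\Gamma(Y\cup A)$. Add $A$ to $Y$. The group $\Gamma(Y)$ is replaced by a proper subgroup, so its order is at least halved. This can happen at most $|Y_0|+\iota$ times. ∎

**Theorem 1.** Let $D$ be a non-empty set of edges of $K$. There is a bubble-free piece $S$ of size $O(\iota+|D|)$ in which every edge of $D$ is a segment, with the following property. For every embedding $\varphi$ of $S$ in $K$, some automorphism $\alpha$ of $K$ satisfies $\varphi(e)=\alpha(e)$ for all $e\in D$.

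*Proof.* Start with $Y_0=Y_I$ and consider each endpoint $v$ of an edge of $D$. If $v$ is a terminal, add it to $Y_0$. If $v$ is a tree node, choose two outlets whose paths in their tree component separate at $v$, and add any terminals that they enter.

Now every edge of $D$ lies on the path from $\tau(f)$ to $f$ for some $f\in E(Y_0)$. Each of its endpoints belongs to $Y_0\cup I$ or is the node where two such paths separate.

Take $Y_1$ from Lemma 8. Let $U$ consist of $Y_1$ and the terminals that are tops of members of $E(Y_1)$, and take $Y$ from Lemma 7. Then $|S(Y)|=O(\iota+|D|)$, and the edges of $D$ are segments of $S(Y)$.

An embedding $\varphi$ of $S(Y)$ fixes $U$ and permutes $I$, so it permutes $E(Y_1)$. Each top of a member of $E(Y_1)$ is the root, or a reticulation of both $S(Y)$ and its image. Hence, for $f\in E(Y_1)$, the path from $\tau(f)$ to $f$ is mapped onto the path from $\tau(\varphi(f))$ to $\varphi(f)$. Thus $\varphi$ induces a symmetry of $Y_1$.

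Let $\alpha$ be the automorphism given by Lemma 8. It agrees with $\varphi$ on the paths belonging to $E(Y_0)$ and on the endpoints of the edges of $D$. So it agrees with $\varphi$ on $D$.

Finally, apply Lemma 1 to $S(Y)$. An embedding of the resulting bubble-free piece induces an embedding of $S(Y)$ with the same values on $D$. ∎

## 4 Leaf Deletion Analysis

We will reconstruct a network one leaf at a time. We first find a leaf whose deletion loses few reticulations and makes none invisible.

**Definition 4.** A leaf $x$ is *good* if every reticulation that dominates $x$ and no other leaf is private to $x$.

**Lemma 9.** Let $N$ be a network on $X$ with at most $\iota$ invisible reticulations. If $|X|=1$, then $r(N)\le2\iota+1$. If $|X|\ge2$, then $N$ has a good leaf. For every good leaf $x$, the network $N-x$ has at most $\iota$ invisible reticulations, and $r(N)-r(N-x)\le4\iota+3$.

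*Proof.* For any leaf $x$, the visible reticulations private to $x$ dominate $x$, so they form a chain. If $c$ and $c'$ are consecutive in this chain, then $c$ is the only predecessor of $c'$. By Lemma 3(d), some outlet with top $c$ enters a node other than $c'$. This node is not dominated by $c'$, so it is an invisible reticulation strictly between $c$ and $c'$. Hence at most $\iota+1$ visible reticulations, and at most $2\iota+1$ reticulations in all, are private to $x$. This settles the case $|X|=1$.

Let $|X|\ge2$, and suppose that no leaf is good. For each leaf $x$, choose a reticulation $r_x$ that dominates no leaf but $x$ and is not private to $x$. Choose $x$ with $r_x$ lowest, and let $y\ne x$ be a leaf below $r_x$. The node $r_y$ does not dominate $r_x$, because it does not dominate $x$. By Observation 1, $r_y$ is strictly below $r_x$, a contradiction.

Now let $x$ be good. Every visible reticulation that is not private to $x$ dominates another leaf. If it survives in $N-x$, it is therefore visible there.

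It remains to count the visible reticulations $\rho$ removed by cleaning up. Such a $\rho$ dominates a leaf other than $x$, so it lies on every path through its strand. Let $B_\rho$ be the subgraph of $N^\circ$ represented by the two parallel edges entering $\rho$ when it was removed. No interior node of $B_\rho$ lies on every path through the strand. So these subgraphs are not nested, and their interiors are disjoint.

Each $B_\rho$ contains a bubble of $N^\circ$. Since $N$ has no parallel edges, an exit starts inside this bubble. There are at most $2\iota+2$ exits. In total, at most $\iota+(\iota+1)+(2\iota+2)$ reticulations are lost. ∎

The next lemma says that one small piece records how the deleted leaf was attached.

**Lemma 10.** Let $M$ and $M'$ be multinetworks on $X$ such that $M-x$ and $M'-x$ are isomorphic to a network $K$ with at most $\iota$ invisible reticulations. Put $q=r(M)-r(K)$. Then $M$ has a piece $H$ of size $O(\iota+q+1)$ such that, if $H$ has an embedding in $M'$, then $M'$ displays $M$.

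*Proof.* Let $D$ be the set of edges of $K$ whose strand in $M$ is not a single edge. Each such strand contains a reticulation in its interior or the tail of an exit. If $\pi$ reticulations are private to $x$, then $1\le|D|\le(q-\pi)+(\pi+1)=q+1$.

Take $S$ from Theorem 1. Let $H$ consist of the strands $M_e$ for the edges $e$ of $S$, together with all edges entering private nodes. This is a piece of size at most $|S|+q+1$.

Let $\psi$ embed $H$ in $M'$. Choosing one path through each strand gives a copy of $S$ in $H$. Its image is bubble-free and avoids $x$. By Lemma 2, it yields an embedding $\varphi$ of $S$ in $K=M'-x$. By Theorem 1, after changing the identification of $M'-x$ with $K$ by an automorphism, we may assume that $\varphi(e)=e$ for all $e\in D$.

Let $e=(u,v)\in D$. Then $\psi$ fixes $u$ and $v$, and maps the chosen path through $M_e$ to a path through $M'_e$. Any other path through $M_e$ has the same first edge. Its image therefore enters $M'_e$ and, since it ends at $v$, stays in $M'_e$. Thus $\psi$ maps all of $M_e$ into $M'_e$.

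Next, take a path that begins with an exit from $M_e$ and ends at $x$. Its image starts in the interior of $M'_e$ and avoids $\psi(v)=v$. So the image uses only nodes of $M'_e$ and private nodes of $M'$.

We can now embed $M$. Map the nodes of $K$ to themselves. Use $\psi$ on the strands of $D$ and on the edges entering private nodes. Each remaining edge of $M$ is an edge $e$ of $K$ outside $D$, and we map it to any path through $M'_e$. By the last two paragraphs, all these paths are internally disjoint. ∎

## 5 Reconstructibility from Small Subnetworks

### 5.1 Arbitrary networks

**Theorem 2.** There is an absolute constant $C$ with the following property. Let $N$ be a network on $X$ with at most $\iota$ invisible reticulations, and let $N'$ be any network on $X$. If $\mathcal D_{C(\iota+1)}(N)=\mathcal D_{C(\iota+1)}(N')$, then $N$ and $N'$ are isomorphic.

*Proof.* Choose $C$ so that $C(\iota+1)/3$ is at least $2\iota+3$ and at least the bound in Lemma 10 for all $q\le4\iota+4$. By Corollary 1, every piece of either network of size at most $C(\iota+1)/3$ has an embedding in the other. We use induction on $|X|$.

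If $|X|=1$, then $|N|\le2\iota+2$ by Lemma 9, so $N$ has an embedding in $N'$. If its image were not all of $N'$, adding an ear would give a piece of size $|N|+1$. This piece would embed in $N$, which is impossible.

Let $|X|\ge2$, and choose a good leaf $x$ of $N$. By Lemmas 2 and 9 and the induction hypothesis, $N-x$ and $N'-x$ are isomorphic. Call this network $K$. By Lemmas 9 and 10, $N'$ displays $N$.

Suppose that the image of $N$ is not all of $N'$. Add an ear to it, obtaining a piece $H$ of $N'$, and put $M=[H]$. Then $M$ is a multinetwork on $X$ with $r(M)=r(N)+1$. By Lemma 2, $M-x$ displays $K$ and is displayed by $K$, so it is isomorphic to $K$.

Apply Lemma 10 to $M$ and $N$, with $q\le4\iota+4$. The piece of $M$ that it provides corresponds to a piece of $N'$ of the same size, and so has an embedding in $N$. Hence $N$ displays $M$, contradicting $r(M)>r(N)$. ∎

The *subnet* of $N$ on $A\subseteq X$ is obtained by deleting the other leaves one at a time, as in Section 2. In particular, it retains the root.

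**Corollary 2.** A network $N$ on $X$ with at most $\iota$ invisible reticulations is determined, among all networks on $X$, by each of the following:

(a) the networks on $X$ with at most $C(\iota+1)$ reticulations that it displays;

(b) its subnets on at most $C(\iota+1)$ leaves.

In particular, if $N$ has level $k>C(\iota+1)$, then it is determined by the networks on $X$ of level at most $k-1$ that it displays.

*Proof.* A bubble-free piece extends to one containing all leaves, by following a path upwards from each missing leaf until it meets the piece. This creates no reticulation and no bubble. So the networks in (a) determine $\mathcal D_{C(\iota+1)}(N)$. By Lemma 2, so do those in (b). ∎

### 5.2 Tree-child networks

Let $\mathcal T(N)$ be the set of networks with at most five leaves and at most one reticulation that $N$ displays. For a leaf $a$, write $\tau(a)$ for the top of its incoming edge.

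Let $r=\tau(a)$ be a reticulation of a tree-child network, with parents $g_1$ and $g_2$. The *tree child* of $g_i$ is its child other than $r$. A leaf $b_i$ reached from $g_i$ by a tree path is a *guard* for $g_i$. No guard is below $r$.

Delete one incoming edge of every reticulation other than $r$, and take the union of the remaining paths from the root to a leaf set containing $a,b_1,b_2$. We call the result an *$r$-piece*. Its only reticulation is $r$. It is bubble-free, because $g_1$ and $g_2$ are branch nodes. The deletions can be chosen to retain any one given path.

**Observation 2.** Suppose that a piece contains $a,b_1,b_2$ and has a reticulation $v$ that, within the piece, is above $a$ but above neither $b_1$ nor $b_2$. Then $v=r$, and $g_1,g_2$ are branch nodes of the piece.

Indeed, if $v\ne r$, the path from $v$ to $a$ passes through some $g_i$, which is above $b_i$ in the piece.

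**Theorem 3.** If $N$ and $N'$ are tree-child networks on $X$ with $\mathcal T(N)=\mathcal T(N')$, then they are isomorphic.

*Proof.* We use induction on $|X|$, the case $|X|=1$ being trivial. Write $\tau'$ for tops in $N'$.

*Claim 1.* For leaves $a$ and $b$, $\tau(a)$ dominates $b$ in $N$ if and only if $\tau'(a)$ dominates $b$ in $N'$.

If $\tau(a)$ dominates $b$, then in every piece containing $a$ and $b$, any reticulation above $a$ is also above $b$. If it does not, then $r=\tau(a)$ is a reticulation. An $r$-piece on $a$, $b$ and two guards, retaining a path to $b$ that avoids $r$, then violates this property. So the relation can be read from $\mathcal T(N)$, which proves the claim. In particular, $\tau(a)=\tau(b)$ if and only if $\tau'(a)=\tau'(b)$.

By [1], a tree-child network with at least two leaves has two leaves $x,y$ that either have a common parent (a *cherry*), or are such that the parent of $y$ is a reticulation and a child of the parent of $x$ (a *reticulated cherry*). In either case, deleting $y$ gives a tree-child network.

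Suppose that $x,y$ form a cherry of $N$. By Claim 1, they lie in one tree component of $N'$. If they were not a cherry there, some node would lie strictly between their lowest common ancestor and one of them, say $x$. Its other child has a tree path to a leaf $z$. Then $N'$ displays the three-leaf tree with cherry $\{x,z\}$ and third leaf $y$, which $N$ does not. So $x,y$ form a cherry in both networks. Delete $y$ and apply Lemma 2 and induction.

Now suppose that $x,y$ form a reticulated cherry of $N$. Let $r$ be the parent of $y$, let $p$ be the parent of $x$, and let $g$ be the other parent of $r$. Let $b$ be a guard for $g$. Since $\mathcal T(N)$ shows a reticulation above $y$, the node $r'=\tau'(y)$ is a reticulation. Let its parents be $p',g'$, with guards $x',b'$.

*Claim 2.* One of $x',b'$ equals $x$. If we name them so that $x'=x$, then $g$ dominates $b'$ in $N$.

Embed any $r$-piece on $\{y,x,b,x',b'\}$ in $N'$. By Observation 2, $r$ is mapped to $r'$, and $\{p,g\}$ to $\{p',g'\}$. The only leaf below the tree child of $p$ is $x$, which gives the first statement. If $g$ is mapped to $g'$, then $b'$ is below $g$ in the piece. Otherwise $p$ is mapped to $g'$ and $g$ to $p'$, so $b'=x=x'$ is again below $g$. As the $r$-piece was arbitrary, $g$ dominates $b'$.

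*Claim 3.* The leaves $x,y$ form a reticulated cherry of $N'$, with $y$ the child of $r'$.

By Claim 2, $\tau(b)$ dominates $b'$, and by Claim 1, so does $\tau'(b)$. Since $b'$ is not below $r'$, neither is $\tau'(b)$, and hence neither is $b$. The guard $x$ is not below $r'$ either.

By Observation 2, for any leaf $c$, every $r'$-piece on $\{y,x,b,b',c\}$ therefore embeds in $N$ with $r'$ mapped to $r$. In such a piece, $y$ is the only leaf below $r'$, and one of $p',g'$ has only the leaf $x$ below its tree child. Retaining a path from $r'$ to $c$ shows that no leaf $c\ne y$ is below $r'$ in $N'$. As $N'$ is tree-child, $y$ is the child of $r'$.

Suppose that the parent $v$ of $x$ is neither $p'$ nor $g'$. Let $w$ be the other child of $v$, and let $c$ be reached from $w$ by a tree path. Retain the edge $(v,w)$. Then $c$ is below the tree child of $p'$. Below the tree child of $g'$ we find $b'$, and also $c$ if $b'=x$. Both tree children thus have a leaf other than $x$ below them, a contradiction. This proves Claim 3.

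Rename the parents of $r'$, if necessary, so that $p'$ is the parent of $x$. By Claim 2 and symmetry, $g$ dominates every guard for $g'$, and $g'$ dominates every guard for $g$. By induction, we may identify $N-y$ and $N'-y$ with one network $K$. Let $u$ and $u'$ be the heads of the edges of $K$ on which $g$ and $g'$ lie. It remains to show that $u=u'$.

Both nodes dominate $b$. If they differ, assume by symmetry that $u$ is strictly above $u'$. Then $u'$ lies on the tree path from $u$ to $b$, so $b$ is a guard for both $g$ and $g'$. Let $w$ be the child of $u$ off this path. It is a reticulation, since otherwise it would lead to a guard for $g$ not dominated by $g'$. Let $v$ be the other parent of $w$, and let $c$ and $d$ be reached by tree paths from $w$ and $v$, respectively.

Every $r$-piece or $r'$-piece on $\{y,x,b,c,d\}$ embeds in the other network. Under this embedding $r$ corresponds to $r'$ and $p$ to $p'$, and so $g$ corresponds to $g'$.

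If $u$ dominates $v$ in $K$, then $g$ dominates $c$ in $N$. But in an $r'$-piece retaining $(u,w)$, the leaf $c$ is not below $g'$, a contradiction.

Otherwise, take an $r$-piece that retains $(u,w)$ and a path to $v$ avoiding $u$. In it, $c$ is below $g$, so in the image $c$ is below $g'$. As $u$ is strictly above $g'$, the path from $g'$ to $w$ in the image passes through $v$. Hence $d$ is below $g'$ in the image. Also $v$ is strictly below $u$ in $K$, so the tree path from $v$ to $d$ avoids $u$. Therefore $d$ is not below $g$ in the $r$-piece, a contradiction. ∎

As in Corollary 2, the displayed networks on $X$ with at most one reticulation determine $\mathcal T(N)$. For level $k\ge2$, each of these is displayed by a maximum lower-level subnetwork, so Theorem 3 implies the encoding theorem of [11]. The one reticulation cannot be dispensed with, since displayed trees do not encode tree-child networks [11].

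### 5.3 A lower bound

**Theorem 4.** For every $\varepsilon>0$, there are infinitely many $k$ for which two non-isomorphic networks on the same leaf set, each of level $k$ and with exactly $k$ reticulations, display the same networks with at most $(1-\varepsilon)k$ reticulations.

*Proof.* Choose a power of two $m\ge4$ with $(1-1/m)^2>1-\varepsilon$. Put $d=m^2$ and
$$G=\Big\{g\in\mathbb Z_m^d:\ \sum_i g_i=0\Big\}.$$
The cosets of a maximal chain of subgroups of $G$ form a complete binary tree with leaf set $G$, on which $G$ acts by translation.

Take one such tree $T$, directed away from its top node, and attach a root above it. For $1\le i\le d$, take such a tree $T_i$ from a chain through the subgroup $\{g:g_i=0\}$. Direct it towards its top node, and attach a leaf $x_i$ below that node. Replace each leaf $g$ of $T$ by a copy of a fixed caterpillar with $d$ numbered outgoing edges. Identify the $i$th of these with the edge of $T_i$ at its leaf $g$.

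This gives a network $B$ whose reticulations all lie in one biconnected component. Call the edge of $T_i$ leaving the coset $\{g:g_i=h\}$ the *slot* $(i,h)$. Translation by $g\in G$ is an automorphism of $B$ that sends $(i,h)$ to $(i,h+g_i)$.

A *diamond* has nodes $a,b,c,e$ and edges $(a,b),(a,c),(b,c),(b,e),(c,e)$. Inserting it into an edge adds two reticulations. A bubble-free piece that meets a diamond contains either a single path through it or all of it.

Let $t$ be large. For $u\in\mathbb Z_m^d$, form $N(u)$ by inserting $t-1$ diamonds in series into each slot $(i,u_i)$, and $t$ into every other slot. Its isomorphism type depends only on $\sum_iu_i$. Its level and its number of reticulations both equal $k=r(B)+2tmd-2d$. Let $N$ and $N'$ correspond to the sums $0$ and $m/2$.

The lowest nodes above all leaves are the top nodes of the caterpillars. The number of reticulations below the one belonging to $g$ is a constant minus $2|\{i:g_i=u_i\}|$. The value $|\{i:g_i=u_i\}|=d$ occurs if and only if $u\in G$. So $N$ and $N'$ are not isomorphic.

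Let $N(u)$ be either network, and let $H$ be a bubble-free piece of it with at most $(1-\varepsilon)k$ reticulations. Let $A_i$ be the set of all $h$ such that $H$ contains at most $t-1$ whole diamonds of slot $(i,h)$. Then $u_i\in A_i$, and $N(v)$ displays $[H]$ for every $v\in A_1\times\dots\times A_d$.

At least $m$ of the sets $A_i$ have two or more elements. Otherwise, $H$ would have at least
$$2t(m-1)(d-m)=2tmd\,(1-1/m)^2$$
reticulations, which exceeds $(1-\varepsilon)k$ for large $t$.

The sizes of the partial sums $\{0\},A_1,A_1+A_2,\dots$ can increase at most $m-1$ times. So some partial sum $\Sigma$ satisfies $|\Sigma+A_i|=|\Sigma|$ for the next set $A_i$, with $|A_i|\ge2$. Then $\Sigma$ is invariant under a non-zero translation. Every non-trivial subgroup of $\mathbb Z_m$ contains $m/2$, so $\Sigma$ is invariant under translation by $m/2$, and so is $A_1+\dots+A_d$. This last set therefore contains $\sum_iu_i+m/2$, and the other network displays $[H]$. ∎

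These networks have at most $k$ invisible reticulations. Hence the linear dependence on $\iota$ in Theorem 2 and Corollary 2(a) cannot be improved.

## 6 Reconstruction Algorithm

To make the proof of Theorem 2 constructive, we must recognize a good leaf from the blocks. Let $N$ have at most $\iota$ invisible reticulations.

We first note that a path can be added to a piece cheaply. Let $H$ be a piece, and let $Q$ be a path from a branch node of $H$ to a leaf. If $Q$ leaves $H$ twice from the same segment, follow that segment between the two points instead. This puts no new branch node of $H$ on $Q$. After repeating the operation, $Q$ leaves $H$ fewer than $3|H|$ times. By Lemma 1, a copy of $H\cup Q$ then lies in a bubble-free piece of size at most $12|H|$.

Together with Lemma 7, this gives a bound $s=O(\iota+1)$ with the following property. For each visible reticulation $r$ and each leaf $y$ below it, some bubble-free piece of size at most $s$ has $r$ as a reticulation above $y$, and all embeddings of this piece in $N$ fix $r$.

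Let $\rho$ be a reticulation of some $P\in\mathcal D_s(N)$. We say that a leaf $z$ *escapes* $(P,\rho)$ if $P$ has an embedding in some $P'\in\mathcal D_{12s}(N)$ containing $z$ such that the image of $\rho$ does not dominate $z$ in $P'$.

**Lemma 11.** A leaf $x$ is not good if and only if there is a pair $(P,\rho)$ such that $\rho$ is above a leaf other than $x$ in $P$, and $x$ is the only leaf of $N$ that does not escape $(P,\rho)$.

*Proof.* A leaf $z$ escapes $(P,\rho)$ if and only if some embedding of $P$ in $N$ maps $\rho$ to a node that does not dominate $z$. One direction follows by composing embeddings. For the other, add to the image of $P$ a path from the root to $z$ that avoids the image of $\rho$, as above.

If $x$ is not good, some reticulation $r$ dominates no leaf but $x$ and is above another leaf $y$. The piece associated with $r$ and $y$ gives the required pair.

Conversely, given such a pair, all images of $\rho$ dominate $x$, so they form a chain under domination. Let $r$ be the lowest. If $r$ dominated another leaf, then all images would, and that leaf would not escape. Since $r$ is above a leaf other than $x$, the leaf $x$ is not good. ∎

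Put $s^*=\max\{12s,\,C(\iota+1)\}$.

**Algorithm 1.** *Input:* $\mathcal D=\mathcal D_{s^*}(N)$. *Output:* $N$.

1. If there is only one leaf, return the largest member of $\mathcal D$.
2. Find a good leaf $x$ using Lemma 11.
3. Recursively construct $K=N-x$ from the members of $\mathcal D$ that do not contain $x$.
4. List all networks obtainable from $K$ by attaching $x$ to an edge and then, at most $4\iota+3$ times, creating two subdivision nodes and joining them by an edge.
5. Return a listed network $M$ with $\mathcal D_{s^*}(M)=\mathcal D$.

**Theorem 5.** For fixed $\iota$, Algorithm 1 reconstructs every network $N$ with at most $\iota$ invisible reticulations from its displayed networks of size at most $s^*=O(\iota+1)$, in time polynomial in $|N|$.

*Proof.* Lemmas 2, 9 and 11 justify steps 1 to 3. The network $N$ arises from a subdivision of $K$ by adding a path to $x$ and then $r(N)-r(K)\le4\iota+3$ ears. So it is listed in step 4. By Theorem 2, every network that passes the test in step 5 is isomorphic to $N$.

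For fixed $\iota$, there are polynomially many networks of size at most $s^*$ on subsets of $X$, and polynomially many candidates in step 4. Fortune, Hopcroft and Wyllie [3] showed that, for a fixed directed graph with prescribed images of its nodes, one can decide in polynomial time whether an acyclic digraph contains a subdivision of it. Trying all images of the nodes, we can compute $\mathcal D_{s^*}(M)$ in polynomial time. There are $|X|$ recursive calls. ∎

## 7 Conclusion and Outlook

We have shown that visible reticulations, however numerous, do not increase the size of the displayed networks needed to encode a binary network. Each invisible reticulation costs at most a constant, and in the worst case this cost is unavoidable.

The constant $C$ produced by our proof is large, and we have not tried to optimize it. It would be useful to find the least numbers of leaves and reticulations that suffice for reticulation-visible networks, and to decide whether five leaves are necessary in Theorem 3. Our algorithm also assumes a complete and correct list of blocks. Applications will need methods that tolerate missing or erroneous ones.

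Theorem 2 says nothing when a large proportion of the reticulations is invisible. In particular, we do not decide whether every network with sufficiently many reticulations is determined by the networks it properly displays. Theorem 4 shows that a positive answer would have to use blocks containing almost all of the reticulations.

Finally, many models of sequence evolution identify only a semi-directed network. Our arguments use domination from the root throughout, so a semi-directed version of Theorem 2 would need a substitute for this notion.
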